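\documentclass[reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\dX}{\mathsf{d}_{\mathsf{X}}}
\newcommand{\dZ}{\mathsf{d}_{\mathsf{Z}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Dif}{\mathbf{D}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\ms}{\mathsf{ms}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Dir}{\mathrm{D}^{1,p}}
\newcommand{\Sob}{\mathrm{S}^{1,p}}
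\newcommand{\wSob}{\mathrm{wS}^{1,p}}

\title[A covering argument for the post-composition approach]{A covering argument for the post-composition approach\\ to metric-valued Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the following theorem of R.~D.~Oleinik. A map from a metric measure space to a metric space is Sobolev in the sense of Ambrosio--Reshetnyak as soon as all its real-valued Lipschitz post-compositions are Sobolev, provided that either the source has finite Hausdorff dimension and the Sobolev-to-Luzin--Lipschitz property, or the target has finite Hausdorff dimension. All exponents $p\in[1,+\infty)$ are treated at once. The charts and differentiable structures behind the original proof are replaced by the $5r$-covering lemma, an inequality for a single curve, and an absorption argument.
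\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{ss:Intr}

Real-valued Sobolev functions make sense on any metric measure space $\X=(\X,\dX,\m)$. For $p\in[1,+\infty)$, the Newtonian theory \cite{HKST} provides a homogeneous Sobolev space $\Sob(\X)$ and assigns to each $\phi\in\Sob(\X)$ a minimal weak upper gradient $|\Dif\phi|_p\in\Leb^p(\X)$.

The post-composition approach of L.~Ambrosio \cite{A} and Yu.~G.~Reshetnyak \cite{R} carries this notion over to maps $\Phi$ from $\X$ to a metric space $\Y$. It asks for two things.
\begin{itemize}
\item[a)] The function $f\circ\Phi$ lies in $\Sob(\X)$ whenever $f\colon\Y\to\R$ is Lipschitz.
\item[b)] The functions $|\Dif(f\circ\Phi)|_p$, with $f$ being $1$-Lipschitz, have a common majorant in $\Leb^p(\X)$.
\end{itemize}
The maps satisfying a) form the class $\wSob(\X,\Y)$ of weakly Sobolev maps. Those satisfying both requirements form the class $\Sob(\X,\Y)$ of Sobolev maps. The question is when b) is redundant.

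For maps on a segment, the question was studied by R.~D.~Oleinik and A.~I.~Tyulenev \cite{OT} and by V.~I.~Bakhtin \cite{B}. Planar domains were treated by S.~V.~Pavlov \cite{P}, whose work we know through the accounts in \cite{O,T}. Tyulenev \cite{T} proved the redundancy for $p>1$ on complete spaces with a uniformly locally doubling measure and a local Poincar\'e inequality. The most general result, obtained independently, is the following one by Oleinik \cite[Theorem 1.1]{O}.

\begin{theo}\label{theo:Main}
Let $\X$ be a metric measure space, let $\Y$ be a metric space, and let $p\in[1,+\infty)$. Assume at least one of the following.
\begin{itemize}
\item[$\rm I)$] The source $\X$ has finite Hausdorff dimension and the $p$-Sobolev-to-Luzin--Lipschitz property.
\item[$\rm II)$] The target $\Y$ has finite Hausdorff dimension.
\end{itemize}
Then $\wSob(\X,\Y)=\Sob(\X,\Y)$.
\end{theo}
\noindent In \cite{O}, the space $\Y$ is also assumed separable and the space $\X$ locally complete. We will need neither assumption.

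The purpose of this paper is to prove Theorem~\ref{theo:Main} with textbook tools only. The proof in \cite{O} rests on the uniformly nondegenerate charts of \cite{O2}. These are built from Auerbach bases in modules of Weaver derivations and from the fragment-wise differentiable structures of \cite{BES}. That proof also uses the equivalence of the Newtonian and test-plan approaches \cite{AILP}, and an auxiliary measure on the target constructed as in \cite{VS}. The proof in \cite{T}, which covers a part of case I), uses the Lip--lip property, Korevaar--Schoen energies, maximal functions, and the self-improvement of Poincar\'e inequalities. None of these ingredients appears below.

Our argument centers on one estimate, Theorem~\ref{theo:Key}. If a map $\Psi$ is already known to have finite energy and takes its values in an $\Haus^s$-null set, then
\begin{equation}\label{eq:Intro}
\big\||\Dif\Psi|_p\big\|_{\Leb^p}\leq 2p\,10^s\sup_{f\text{ $1$-Lipschitz}}\big\||\Dif(f\circ\Psi)|_p\big\|_{\Leb^p}.
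\end{equation}
To see why, choose small balls in the target that have disjoint doubles and carry at least the fraction $10^{-s}$ of the energy. Let $f$ consist of one tent function over each doubled ball. A ball of radius $r$ contributes at most $2r$ to the displacement of a curve, while a curve that meets the ball and leaves its double makes $f$ vary by at least $r$. So, up to a small error, the gradient of $\Psi$ over these balls can be traded for twice the gradient of $f\circ\Psi$. What remains is at most the fraction $1-10^{-s}$ of the energy, and it is absorbed by the left-hand side. The price of this simplicity is a constant that is exponential in the dimension, whereas \cite[Theorem 6.4]{O} gives a linear one. This makes no difference for Theorem~\ref{theo:Main}.

Several parts of the argument are borrowed. The reduction to finite-dimensional post-compositions is Pavlov's idea, and in Section~\ref{ss:Fin} we carry it out as in \cite[Section 7]{O}. The uniform bound of Section~\ref{ss:En} is \cite[Lemma 5.4]{O}, with related statements in \cite{OT,P,T}; we reprove it by Zabreiko's form of the closed graph argument \cite{Z}. Applying the $5r$-covering lemma to doubling balls of the push-forward of the energy, so as to catch a fixed share of it with one Lipschitz function, is an idea that appears in \cite{T}. Finding doubling balls by iteration over scales is folklore; compare \cite{H}. Building an upper gradient by summing over the balls met by a curve and then taking convex combinations is familiar from quasiconformal theory; see \cite{BKR,W}. Our contribution is to combine the curve inequality of Lemma~\ref{lem:Curve} with absorption, which yields \eqref{eq:Intro} without any structure on the source or charts on the target.

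\section{Preliminary material}\label{ss:Prel}

This section fixes the notation and collects the classical facts that we use.

All metric spaces are nonempty. Balls are open and come with a center and a radius; for $B=B(z,r)$ we write $\lambda B\coloneqq B(z,\lambda r)$. The $5r$-covering lemma \cite[Section 3.3]{HKST} states that any family of balls with bounded radii has a disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the whole family. In a separable space, this subfamily is at most countable.

We write $\LIP(\Y,\Z)$ and $\LIP_1(\Y,\Z)$ for the sets of Lipschitz and $1$-Lipschitz maps $\Y\to\Z$, and we omit $\Z$ when $\Z=\R$. The space $\R^J$ with the maximum norm is denoted by $\R^J_\infty$. The symbol $\Haus^s$ stands for the $s$-dimensional Hausdorff measure. A set of Hausdorff dimension less than $s$ is $\Haus^s$-null. Lipschitz images and countable unions of $\Haus^s$-null sets are $\Haus^s$-null, and each $\Haus^s$-null set lies in a Borel one.

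An absolutely continuous curve $\beta\colon[a,b]\to\Z$ has a metric speed $\ms_\beta(t)\coloneqq\lim_{t'\to t}\dZ(\beta(t),\beta(t'))/|t-t'|$ at a.e. $t$, and $\dZ(\beta(a),\beta(b))\leq\int_a^b\ms_\beta\D t$. For an absolutely continuous function $h\colon[a,b]\to\R$ and a compact set $T\subseteq[a,b]$, the Lebesgue measure of $h(T)$ satisfies
\begin{equation}\label{eq:Image}
\mathcal{L}^1\big(h(T)\big)\leq\int_T|h'|\D t.
\end{equation}
Indeed, this holds for intervals, hence for relatively open sets, hence for compact sets by approximation from outside.

A metric measure space $\X=(\X,\dX,\m)$ is a separable metric space with a locally finite Borel-regular measure. \emph{From now on, such a space and an exponent $p\in[1,+\infty)$ are fixed}, and $\|\cdot\|_p$ is the norm of $\Leb^p(\X)$. A representative of a map on $\X$ is a map equal to it $\m$-a.e. The measure $\m$ is $\sigma$-finite, and measurable functions have Borel representatives. Every nonempty family of nonnegative measurable functions has a join $\bigvee$ (essential supremum) and a meet (essential infimum). Each of the two is the pointwise supremum or infimum of a countable subfamily.

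Curves in $\X$ are always rectifiable, defined on compact segments, and parameterized by arc length. The $p$-modulus of a family of curves is the infimum of $\|\rho\|_p^p$ over all Borel functions $\rho\colon\X\to[0,+\infty]$ with $\int\rho\circ\gamma\D t\geq1$ for each $\gamma$ in the family. It is an outer measure \cite[Section 5.2]{HKST}, and ``a.e. curve'' refers to it.

\begin{prop}\label{prop:Mod}
Let $g\colon\X\to[0,+\infty]$ be a Borel function with $\|g\|_p<+\infty$, and let $E\subseteq\X$ be $\m$-null. Then, for a.e. curve $\gamma$, the function $g\circ\gamma$ is integrable and $\mathcal{L}^1(\gamma^{-1}(E))=0$.
\end{prop}
\begin{proof}
For the first claim, test the modulus with $\rho=\varepsilon g$ and let $\varepsilon\to0$. For the second, apply the first to the function equal to $+\infty$ on a Borel null set containing $E$ and to $0$ elsewhere.
\end{proof}

We use Mazur's lemma in the following form, which covers $p=1$ as well.

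\begin{prop}\label{prop:Mazur}
Let $G$ and $g_n$, $n\in\Nat$, be finite Borel functions on $\X$ with $0\leq g_n\leq G$ and $\|G\|_p<+\infty$. Then there are finite convex combinations $\widetilde g_k$ of $\{g_n\mid n\geq k\}$, $k\in\Nat$, that converge $\m$-a.e.
\end{prop}
\begin{proof}
The functions $g_n/G$ are bounded in the Hilbert space $\Leb^2(G^p\m)$, so a subsequence converges weakly. By Mazur's lemma, suitable convex combinations of its tails converge in norm, and hence, along a further subsequence, $\m$-a.e. on $\{G>0\}$. It remains to multiply by $G$ and to note that all $g_n$ vanish on $\{G=0\}$.
\end{proof}

\section{Sobolev classes}\label{ss:Cl}

This section recalls the classes under study, which are those of \cite[Section 3]{O}. Let $\Y$ and $\Z$ be metric spaces.

\begin{defi}
A Borel function $g\colon\X\to[0,+\infty]$ is a \emph{$p$-weak upper gradient} of $\Psi\colon\X\to\Z$ if, for a.e. curve $\gamma$, the map $\Psi\circ\gamma$ is absolutely continuous and $\ms_{\Psi\circ\gamma}\leq g\circ\gamma$ a.e. The class $\Dir(\X,\Z)$ consists of the $\m$-measurable maps having a $p$-weak upper gradient in $\Leb^p(\X)$. For such a map, $|\Dif\Psi|_p$ is the meet of all its $p$-weak upper gradients, and $\|\Dif\Psi\|_p$ is the $\Leb^p$-norm of this meet.
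\end{defi}

The infimum of countably many $p$-weak upper gradients is again one. Thus, by Proposition~\ref{prop:Mod}, each nonnegative Borel representative of $|\Dif\Psi|_p$ is a $p$-weak upper gradient of $\Psi$. By the same proposition and continuity, two maps in $\Dir(\X,\Z)$ that agree $\m$-a.e. agree along a.e. curve. Hence $|\Dif\Phi|_p$ is well defined for every map $\Phi$ with a representative in $\Dir(\X,\Z)$.

\begin{prop}\label{prop:Basic}
Let $\Psi\in\Dir(\X,\Z)$.
\begin{itemize}
\item[$\rm I)$] A Borel function $g\geq0$ with $\|g\|_p<+\infty$ is a $p$-weak upper gradient of $\Psi$ if and only if a.e. curve $\gamma$ satisfies
\begin{equation}\label{eq:UG}
\dZ\big(\Psi(\gamma(a)),\Psi(\gamma(b))\big)\leq\int_a^b g\circ\gamma\D t\qquad\text{for all $a\leq b$ in the domain of $\gamma$}.
\end{equation}
\item[$\rm II)$] If $f\in\LIP_1(\Z)$, then $f\circ\Psi\in\Dir(\X,\R)$ and $|\Dif(f\circ\Psi)|_p\leq|\Dif\Psi|_p$ $\m$-a.e.
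\end{itemize}
\end{prop}
\begin{proof}
In I), one direction is integration of the metric speed. The other is the Lebesgue differentiation theorem, which applies by Proposition~\ref{prop:Mod}. Assertion II) holds because $f$ does not increase metric speeds.
\end{proof}

\begin{defi}
The space $\Sob(\X)$ consists of the functions with a representative in $\Dir(\X,\R)$. A map $\Phi\colon\X\to\Y$ belongs to $\wSob(\X,\Y)$ if $f\circ\Phi\in\Sob(\X)$ for all $f\in\LIP(\Y)$. For such a map, we set
\begin{equation*}
G_\Phi\coloneqq\bigvee_{f\in\LIP_1(\Y)}|\Dif(f\circ\Phi)|_p,\qquad M(\Phi)\coloneqq\sup_{f\in\LIP_1(\Y)}\|\Dif(f\circ\Phi)\|_p.
\end{equation*}
The map belongs to $\Sob(\X,\Y)$ if, in addition, $\|G_\Phi\|_p<+\infty$.
\end{defi}

By the triangle inequality, $\phi\mapsto\|\Dif\phi\|_p$ is a seminorm on $\Sob(\X)$, and it vanishes on constants. Likewise, a map to $\R^J_\infty$ with components in $\Dir(\X,\R)$ lies in $\Dir(\X,\R^J_\infty)$, since the sum of $p$-weak upper gradients of the components is one for the map. In particular, if $\Phi\in\wSob(\X,\Y)$ and $F\in\LIP(\Y,\R^J_\infty)$, then $F\circ\Phi$ has a representative in $\Dir(\X,\R^J_\infty)$.

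\begin{defi}
The space $\X$ has the \emph{$p$-Sobolev-to-Luzin--Lipschitz property} if, for each $\phi\in\Sob(\X)$, $\m$-almost all of $\X$ is covered by countably many compact sets on each of which $\phi$ is Lipschitz.
\end{defi}

\section{Auxiliary lemmas}\label{ss:Aux}

This section contains the two geometric steps of the proof. Neither involves Sobolev maps.

The first lemma is the only place where the dimension is exploited.

\begin{lem}\label{lem:Cover}
Let $\Z$ be a separable metric space, let $s,\delta>0$, and let $\mu$ be a finite Borel measure on $\Z$ concentrated on a Borel set $Q$ with $\Haus^s(Q)=0$. Then there is an at most countable family of balls $B_i$ of radii at most $\delta$ such that the balls $2B_i$ are disjoint and
\begin{equation*}
\mu\Big(\bigcup_iB_i\Big)\geq10^{-s}\mu(\Z).
\end{equation*}
\end{lem}
\begin{proof}
Call a ball $B$ good if its radius is at most $\delta$ and $\mu(10B)\leq10^s\mu(B)$. Let $N$ be the set of points of $Q$ that are not centers of good balls. Given $z\in N$ and $r\in(0,\delta]$, take the least $k\in\Nat$ with $10^kr>\delta$. None of the balls $B(z,10^jr)$, $0\leq j<k$, is good, so
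\begin{equation*}
\mu\big(B(z,r)\big)\leq10^{-ks}\mu(\Z)\leq(r/\delta)^s\mu(\Z).
\end{equation*}
Since $\Haus^s(N)=0$, we can cover $N$ by countably many balls centered in $N$ whose radii $\rho_j\leq\delta$ make $\sum_j\rho_j^s$ as small as we like. Therefore $N$ is $\mu$-null.

Now apply the $5r$-covering lemma to the family $\{2B\mid B\text{ is good}\}$. It gives good balls $B_i$ such that the $2B_i$ are disjoint and the $10B_i$ cover $Q\setminus N$. Hence
\begin{equation*}
\mu(\Z)\leq\sum_i\mu(10B_i)\leq10^s\sum_i\mu(B_i)=10^s\mu\Big(\bigcup_iB_i\Big).\qedhere
\end{equation*}
\end{proof}

The second lemma shows that a single function accounts for the progress of every curve inside such balls.

\begin{lem}\label{lem:Curve}
Let $\Z$ be a metric space, let $\delta>0$, and let $B_i=B(z_i,r_i)$ be at most countably many balls such that $r_i\leq\delta$ and the $2B_i$ are disjoint. Put $A\coloneqq\bigcup_iB_i$. Then there is $f\in\LIP_1(\Z)$ such that every absolutely continuous curve $\beta\colon[a,b]\to\Z$ satisfies
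\begin{equation}\label{eq:Curve}
\dZ\big(\beta(a),\beta(b)\big)\leq4\delta+\int_a^b\Big((\ind_{\Z\setminus A}\circ\beta)\,\ms_\beta+2\big|(f\circ\beta)'\big|\Big)\D t.
\end{equation}
\end{lem}
\begin{proof}
Put $f_i\coloneqq\max\{2r_i-\dZ(\cdot,z_i),0\}$ and $f\coloneqq\sup_if_i$, with $f\coloneqq0$ if there are no balls. Then $f\in\LIP_1(\Z)$, and $f=f_i$ on $2B_i$. We may assume that $\ell\coloneqq\dZ(\beta(a),\beta(b))$ exceeds $4\delta$, so that no ball $2B_i$ contains the whole curve.

Let $I$ be the set of those $i$ for which $\beta$ meets $B_i$. For $i\in I$, the absolutely continuous function $f_i\circ\beta$ takes both the value $0$ and a value greater than $r_i$. It coincides with $f\circ\beta$ on the relatively open set $\beta^{-1}(2B_i)$. Outside this set it attains its minimum $0$, so its derivative vanishes a.e. there. As the sets $\beta^{-1}(2B_i)$ are disjoint, we get
\begin{equation}\label{eq:Radii}
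\sum_{i\in I}r_i\leq\sum_{i\in I}\int_{\beta^{-1}(2B_i)}\big|(f\circ\beta)'\big|\D t\leq\int_a^b\big|(f\circ\beta)'\big|\D t.
\end{equation}

Next, the function $h(t)\coloneqq\dZ(\beta(a),\beta(t))$ is absolutely continuous, satisfies $|h'|\leq\ms_\beta$ a.e., and takes all values in $[0,\ell]$. The segment $[a,b]$ is the union of the compact set $T\coloneqq\beta^{-1}(\Z\setminus A)$ and the sets $\beta^{-1}(B_i)$, $i\in I$. Since $h$ maps $\beta^{-1}(B_i)$ into an interval of length $2r_i$, inequality \eqref{eq:Image} gives
\begin{equation*}
\ell\leq\mathcal{L}^1\big(h(T)\big)+2\sum_{i\in I}r_i\leq\int_T\ms_\beta\D t+2\sum_{i\in I}r_i.
\end{equation*}
Together with \eqref{eq:Radii}, this proves \eqref{eq:Curve}.
\end{proof}

\section{Energy bound}\label{ss:En}

This section shows that the $1$-Lipschitz post-compositions of a weakly Sobolev map have uniformly bounded energies. The last paragraph of the proof is Zabreiko's argument \cite{Z}, included for completeness.

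\begin{lem}\label{lem:Bound}
Let $\Y$ be a metric space and let $\Phi\in\wSob(\X,\Y)$. Then $M(\Phi)<+\infty$.
\end{lem}
\begin{proof}
Let $\mathbb{L}$ be the Banach space of Lipschitz functions on $\Y$ vanishing at a fixed point, normed by the Lipschitz constant. Adding a constant does not change gradients, so it suffices to bound the finite seminorm $q(f)\coloneqq\|\Dif(f\circ\Phi)\|_p$ on the closed unit ball of $\mathbb{L}$. We first claim that
\begin{equation}\label{eq:Subadd}
q(f)\leq\sum_nq(f_n)\qquad\text{whenever $f=\sum_nf_n$ in $\mathbb{L}$}.
\end{equation}

We may assume that the right-hand side is finite. Let $u,u_n\in\Dir(\X,\R)$ represent $f\circ\Phi$ and $f_n\circ\Phi$. Let $g_n\geq0$ be Borel representatives of $|\Dif u_n|_p$, and put $g\coloneqq\sum_ng_n$, so that $\|g\|_p\leq\sum_nq(f_n)$. Convergence in $\mathbb{L}$ implies pointwise convergence, so $u=\sum_nu_n$ outside an $\m$-null set $E$. For a.e. curve $\gamma$, the function $u\circ\gamma$ is continuous, $g\circ\gamma$ is integrable, $\gamma^{-1}(E)$ is null, and \eqref{eq:UG} holds for every pair $(u_n,g_n)$. Summing over $n$, we obtain the inequality in \eqref{eq:UG} for the pair $(u,g)$ when $a,b\notin\gamma^{-1}(E)$, and then for all $a\leq b$ by continuity. Thus $g$ is a $p$-weak upper gradient of $u$, and \eqref{eq:Subadd} follows.

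By Baire's theorem, the closure of one of the convex symmetric sets $\{q\leq k\}$, $k\in\Nat$, has an interior point, and so contains a ball about the origin. After scaling, the closure of some set $\{q\leq K\}$ contains the closed unit ball. Given $f$ in this ball, we can therefore choose $f_0,f_1,\ldots$ inductively so that $q(f_n)\leq K$ and $\|f-\sum_{n=0}^N2^{-n}f_n\|_{\mathbb{L}}\leq2^{-N-1}$ for every $N$. Then \eqref{eq:Subadd} gives $q(f)\leq2K$.
\end{proof}

\section{Key estimate}\label{ss:Key}

This section derives \eqref{eq:Intro} from the two lemmas of Section~\ref{ss:Aux}.

\begin{theo}\label{theo:Key}
Let $\Z$ be a separable metric space, let $\Psi\in\Dir(\X,\Z)$, and let $s>0$. Assume that some $\Haus^s$-null set $Q\subseteq\Z$ contains $\Psi(x)$ for $\m$-a.e. $x$ with $|\Dif\Psi|_p(x)>0$. Then
\begin{equation*}
\|\Dif\Psi\|_p\leq2p\,10^sM(\Psi).
\end{equation*}
\end{theo}
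\begin{proof}
We may take $Q$ to be Borel. Let $G\geq0$ be a finite Borel representative of $|\Dif\Psi|_p$. The formula
\begin{equation*}
\mu(S)\coloneqq\int_{\Psi^{-1}(S)}G^p\D\m
\end{equation*}
defines a Borel measure on $\Z$ of total mass $\|G\|_p^p<+\infty$, concentrated on $Q$. For $n\in\Nat$, apply Lemma~\ref{lem:Cover} and then Lemma~\ref{lem:Curve} with $\delta=1/n$. We obtain an open set $A_n$ with $\mu(\Z\setminus A_n)\leq(1-10^{-s})\|G\|_p^p$ and a function $f_n\in\LIP_1(\Z)$ for which \eqref{eq:Curve} holds. Choose a Borel function $g_n$ with
\begin{equation}\label{eq:Defg}
g_n=(\ind_{\Z\setminus A_n}\circ\Psi)\,G+2\,|\Dif(f_n\circ\Psi)|_p\qquad\text{$\m$-a.e.}
\end{equation}
By assertion II) of Proposition~\ref{prop:Basic}, we can arrange that $0\leq g_n\leq3G$ everywhere. The triangle inequality in $\Leb^p(\X)$ gives
\begin{equation}\label{eq:Norm}
\|g_n\|_p\leq C\coloneqq(1-10^{-s})^{1/p}\|G\|_p+2M(\Psi).
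\end{equation}

For a.e. curve $\gamma$, the function $G\circ\gamma$ is integrable and $\beta\coloneqq\Psi\circ\gamma$ is absolutely continuous. Moreover, by \eqref{eq:Defg} and Proposition~\ref{prop:Mod}, for a.e. curve $\gamma$ and every $n$ we have
\begin{equation*}
(\ind_{\Z\setminus A_n}\circ\beta)\,\ms_\beta+2\big|(f_n\circ\beta)'\big|\leq g_n\circ\gamma\qquad\text{a.e.}
\end{equation*}
For such a curve, \eqref{eq:Curve} yields
\begin{equation}\label{eq:Almost}
\dZ\big(\Psi(\gamma(a)),\Psi(\gamma(b))\big)\leq\frac4n+\int_a^bg_n\circ\gamma\D t\qquad\text{for all $n\in\Nat$ and all $a\leq b$}.
\end{equation}

By Proposition~\ref{prop:Mazur}, some convex combinations $\widetilde g_k$ of $\{g_n\mid n\geq k\}$ converge $\m$-a.e. Define $g\coloneqq\limsup_k\widetilde g_k$ at every point. By convexity, \eqref{eq:Norm} and \eqref{eq:Almost} remain true with $\widetilde g_k$ in place of $g_n$ and $4/k$ in place of $4/n$. Fatou's lemma on $\X$ then gives $\|g\|_p\leq C$. The reverse Fatou lemma on $[a,b]$, with the integrable majorant $3G\circ\gamma$, gives \eqref{eq:UG}. So $g$ is a $p$-weak upper gradient of $\Psi$, and hence $G\leq g$ $\m$-a.e. Since $(1-t)^{1/p}\leq1-t/p$ for $t\in[0,1]$, we arrive at
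\begin{equation*}
\|G\|_p\leq C\leq\Big(1-\frac{10^{-s}}{p}\Big)\|G\|_p+2M(\Psi).
\end{equation*}
As $\|G\|_p$ is finite, the first term on the right can be moved to the left, and the theorem follows.
\end{proof}

\section{Proof completion}\label{ss:Fin}

This section passes from maps of finite energy to weakly Sobolev maps.

We begin with a statement whose hypothesis concerns the map alone. The hypothesis holds for every $s$ greater than the $p$-observable Hausdorff dimension of $\Phi$ introduced in \cite{O}, so the more general result \cite[Theorem 7.1]{O} is recovered as well.

\begin{theo}\label{theo:Gen}
Let $\Y$ be a metric space, let $\Phi\in\wSob(\X,\Y)$, and let $s>0$. Assume that, for all $J\in\Nat$ and $F\in\LIP_1(\Y,\R^J_\infty)$, some $\Haus^s$-null set $Q\subseteq\R^J_\infty$ contains $F(\Phi(x))$ for $\m$-a.e. $x$ with $|\Dif(F\circ\Phi)|_p(x)>0$. Then
\begin{equation*}
\|G_\Phi\|_p\leq2p\,10^sM(\Phi)<+\infty.
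\end{equation*}
In particular, $\Phi\in\Sob(\X,\Y)$.
\end{theo}
\begin{proof}
Choose $f^1,f^2,\ldots\in\LIP_1(\Y)$ with $G_\Phi=\sup_j|\Dif(f^j\circ\Phi)|_p$ $\m$-a.e. Fix $J\in\Nat$, put $F\coloneqq(f^1,\ldots,f^J)\in\LIP_1(\Y,\R^J_\infty)$, and let $\Psi\in\Dir(\X,\R^J_\infty)$ represent $F\circ\Phi$. If $h\in\LIP_1(\R^J_\infty)$, then $h\circ F\in\LIP_1(\Y)$ and $h\circ\Psi$ represents $h\circ F\circ\Phi$. Hence $M(\Psi)\leq M(\Phi)$. Applying assertion II) of Proposition~\ref{prop:Basic} to the coordinate functions, and then Theorem~\ref{theo:Key}, we obtain
\begin{equation*}
\Big\|\max_{1\leq j\leq J}|\Dif(f^j\circ\Phi)|_p\Big\|_p\leq\|\Dif\Psi\|_p\leq2p\,10^sM(\Phi).
\end{equation*}
The right-hand side does not depend on $J$ and is finite by Lemma~\ref{lem:Bound}. Letting $J\to\infty$, we conclude by monotone convergence.
\end{proof}

It remains to check that each of the two conditions on the spaces supplies the sets $Q$.

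\begin{proof}[Proof of Theorem~\ref{theo:Main}]
The inclusion $\Sob(\X,\Y)\subseteq\wSob(\X,\Y)$ holds by definition. For the converse, let $\Phi\in\wSob(\X,\Y)$. Fix a real number $s$ greater than the Hausdorff dimension of $\X$ in case I), and greater than that of $\Y$ in case II). Let $J\in\Nat$ and $F\in\LIP_1(\Y,\R^J_\infty)$.

In case I), each component of $F\circ\Phi$ lies in $\Sob(\X)$, so it is Lipschitz on each member of a countable family of sets covering $\m$-almost all of $\X$. Intersecting members of these $J$ families, we get countably many sets $K_i$ that cover $\m$-almost all of $\X$ and on each of which $F\circ\Phi$ is Lipschitz. Put $Q\coloneqq\bigcup_iF(\Phi(K_i))$. In case II), put $Q\coloneqq F(\Y)$.

In both cases, $Q$ is an at most countable union of Lipschitz images of $\Haus^s$-null sets, so $\Haus^s(Q)=0$. Also, $F(\Phi(x))\in Q$ for $\m$-a.e. $x$. Theorem~\ref{theo:Gen} now shows that $\Phi\in\Sob(\X,\Y)$.
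\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{A}
L.~Ambrosio, \emph{Metric space valued functions of bounded variation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{17} (1990), 439--478.

\bibitem{AILP}
L.~Ambrosio, T.~Ikonen, D.~Lu\v{c}i\'c, and E.~Pasqualetto, \emph{Metric Sobolev spaces I: equivalence of definitions}, Milan J. Math. \textbf{92} (2024), 255--347.

\bibitem{B}
V.~I.~Bakhtin, \emph{Criterion for absolute continuity of curves in metric spaces}, Mat. Zametki \textbf{120} (2026), 339--347.

\bibitem{BKR}
Z.~M.~Balogh, P.~Koskela, and S.~Rogovin, \emph{Absolute continuity of quasiconformal mappings on curves}, Geom. Funct. Anal. \textbf{17} (2007), 645--664.

\bibitem{BES}
D.~Bate, S.~Eriksson-Bique, and E.~Soultanis, \emph{Fragment-wise differentiation and disintegration of measures}, preprint (2024).

\bibitem{HKST}
J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T.~Tyson, \emph{Sobolev spaces on metric measure spaces: an approach based on upper gradients}, New Mathematical Monographs 27, Cambridge University Press, 2015.

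\bibitem{H}
T.~Hyt\"onen, \emph{A framework for non-homogeneous analysis on metric spaces, and the RBMO space of Tolsa}, Publ. Mat. \textbf{54} (2010), 485--504.

\bibitem{O}
R.~D.~Oleinik, \emph{A relaxation to the post-composition approach to metric-valued Sobolev maps}, arXiv:2610.04435 (2026).

\bibitem{O2}
R.~D.~Oleinik, \emph{On one relaxation of the bounded-length-distortion condition in the context of metric measure spaces}, arXiv:2607.00278 (2026).

\bibitem{OT}
R.~D.~Oleinik and A.~I.~Tyulenev, \emph{Characterization of AC and Sobolev curves via Lipschitz post-compositions}, Math. Ann. \textbf{395} (2026), article 104.

\bibitem{P}
S.~V.~Pavlov, \emph{Estimate of the differential of a mapping from the plane into a metric space by the differential of its composition with a $1$-Lipschitz function}, in preparation (2026), as cited in \cite{O}.

\bibitem{R}
Yu.~G.~Reshetnyak, \emph{Sobolev classes of functions with values in a metric space}, Sibirsk. Mat. Zh. \textbf{38} (1997), 657--675.

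\bibitem{T}
A.~I.~Tyulenev, \emph{A new insight into the Ambrosio--Reshetnyak approach to Sobolev maps}, arXiv:2610.04384 (2026).

\bibitem{VS}
S.~K.~Vodopyanov and D.~A.~Sboev, \emph{Composition operators on Sobolev spaces with domain of metric measure spaces.~II}, Mat. Sb. \textbf{217} (2026), no.~8, 87--129.

\bibitem{W}
M.~Williams, \emph{Dilatation, pointwise Lipschitz constants, and condition $N$ on curves}, Michigan Math. J. \textbf{63} (2014), 687--700.

\bibitem{Z}
P.~P.~Zabreiko, \emph{A theorem for semiadditive functionals}, Funct. Anal. Appl. \textbf{3} (1969), 70--72.

\end{thebibliography}

\end{document}
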